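\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}
\title{A short proof that odd partitions form a binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, Young's lattice, cores, hooks, up and down operators, Macdonald tree}
\subjclass[2020]{05A17, 05E10, 20C30}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\corem}{core}
\newcommand{\core}[2]{\corem_{#2}(#1)}

\begin{document}
\begin{abstract}
  Ayyer, Prasad and Spallone proved that the partitions of odd dimension form a self-similar binary tree in Young's graph, and found the number of children of each node.
  We deduce these results from the fact that, modulo $2$, removing a rim hook of length $2^k>1$ commutes with adding a cell and with removing a cell.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
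Let $\Lambda$ be the set of all integer partitions, each identified with its Young diagram.
For $\lambda\in\Lambda$, write $\lambda^+$ for the set of partitions obtained by adding a cell to $\lambda$, and $\lambda^-$ for the set obtained by removing one.
These are the neighbours of $\lambda$ in Young's graph.
The number $f_\lambda$ of standard tableaux of shape $\lambda$ counts the descending paths from $\lambda$ to $\emptyset$, and $\lambda$ is called \emph{odd} when $f_\lambda$ is odd.

Odd partitions were enumerated by Macdonald \cite{macdonald} and McKay \cite{mckay}.
Ayyer, Prasad and Spallone \cite[Theorems~1 and~2]{aps} discovered that they induce a binary tree in Young's graph, the \emph{Macdonald tree}, and determined how it branches at every node.
Their proof follows a rim hook through four cases as a cell is removed, obtains an injection by comparing these cases, and finds the number of children by a count based on Macdonald's formula.
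The uniqueness of the parent was later extended to the removal of $2^k$-hooks by Isaacs, Navarro, Olsson and Tiep \cite{inot}, for whose work we rely on the accounts in \cite{bgo1,bgo2}.
It also follows from the abacus analysis of Giannelli, Law and Martin \cite{glm}, which treats all primes and starts from Macdonald's description of the degrees prime to $p$.
The count of children was extended in \cite{bgo1}, with the theorem of \cite{aps} as an input.

In this article we give a short proof of both theorems (Theorems~\ref{theorem:unique-parent} and~\ref{theorem:children}), and of the self-similarity of the tree (Theorem~\ref{theorem:fractal}).
We keep the induction of \cite{aps}, which passes from $\lambda$ to its $q$-core, where $q$ is the largest power of $2$ not exceeding $|\lambda|$.
Our contribution is the proof of the inductive step.
Modulo $2$, the operator that removes rim hooks of length $q$ is an even power of the down operator, so it commutes with both the up and the down operator.
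Applied to $\lambda$, this gives an equality between a sum over the neighbours of $\lambda$ and a sum over the neighbours of its core.
Inspecting one cell shows that no terms cancel, so the equality is a bijection.
Parents and children are handled together, and we need neither the hook-length formula, nor quotients of partitions, nor Macdonald's results.

\section{Preliminary Results}
\label{sec:preliminary-results}
The cell in row $i$ and column $j$ is written $(i,j)$, and its \emph{content} is $j-i$.
A $q$-hook is a hook of length $q$, and a \emph{hook partition} is one of the form $(a,1^b)$ with $a\geq 1$ and $b\geq 0$.
We use two textbook facts \cite[Section~2.7]{jk}, valid for every positive integer $q$.
\begin{enumerate}
\item[(A)] Let $X_\lambda=\{\lambda_i-i : i\geq 1\}$.
  A \emph{$q$-move} replaces an element $b\in X_\lambda$ by $b-q\notin X_\lambda$.
  The $q$-hooks of $\lambda$ correspond bijectively to the $q$-moves of $X_\lambda$.
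  Making the move removes the rim of the hook from $\lambda$, and this rim consists of $q$ cells with consecutive contents.
\item[(B)] Removing rims of $q$-hooks until none is left gives a well-defined partition $\core\lambda q$.
  Removing from $\lambda$ a rim hook of length divisible by $q$ does not change $\core\lambda q$.
\end{enumerate}

On the vector space over $\mathbb F_2$ with basis $\Lambda$, define
\begin{displaymath}
  U\lambda=\sum_{\mu\in\lambda^+}\mu,\qquad D\lambda=\sum_{\mu\in\lambda^-}\mu,
\end{displaymath}
so that $D^{|\lambda|}\lambda=f_\lambda\,\emptyset$.
These operators satisfy the familiar relation $DU=UD+I$ of \cite{stanley-dp}, and therefore
\begin{equation}
  \label{eq:commute}
  D^2U=UD^2+2D=UD^2.
\end{equation}
Let $R_q\lambda$ be the sum of the partitions obtained from $\lambda$ by removing the rim of one $q$-hook.
\begin{lemma}
  \label{lemma:power}
  If $q$ is a power of $2$, then $R_q=D^q$.
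\end{lemma}
This is the Murnaghan--Nakayama rule combined with the congruence $p_q\equiv p_1^q \pmod 2$ for power sums.
Section~\ref{sec:power} contains a direct proof from (A).

The lemma yields the known test for oddness \cite[Lemma~1]{aps}.
This way of reaching the test is not new; see \cite[Lemma~3.1]{bgo2}, and compare Stanley's approach \cite{stanley-cong} to Macdonald's formula.
\begin{lemma}
  \label{lemma:parity}
  Let $q$ be a power of $2$, and let $q\leq|\lambda|<2q$.
  Then $\lambda$ has at most one $q$-hook.
  It is odd exactly when it has one and $\core\lambda q$ is odd.
  In particular, the odd partitions of $q$ are the hook partitions.
\end{lemma}
\begin{proof}
  Two different $q$-moves of $X_\lambda$ could be made in succession, removing $2q$ cells, which is impossible.
  So $R_q\lambda$ is $\core\lambda q$ if $\lambda$ has a $q$-hook, and is $0$ otherwise.
  Now use $f_\lambda\,\emptyset=D^{|\lambda|-q}R_q\lambda$.
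\end{proof}

\begin{lemma}[\sc Main Lemma]
  \label{lemma:main}
  Let $q$ be a power of $2$, and let $\mu$ and $\mu'$ be distinct partitions, both in $\lambda^+$ or both in $\lambda^-$.
  If each of $\lambda$, $\mu$, $\mu'$ has a $q$-hook and fewer than $2q$ cells, then $\core\mu q\neq\core{\mu'}q$.
\end{lemma}
\begin{proof}
  The two cells in which $\mu$ and $\mu'$ differ from $\lambda$ are corners of $\rho=\mu\cup\mu'$.
  Call them $x=(i,j)$ and $x'=(i',j')$, with $i<i'$ and $j>j'$, and let $\delta>0$ be the difference of their contents.
  The only cell of $\rho$ whose hook contains both $x$ and $x'$ is $z=(i,j')$.
  Its hook-length is $\delta+1$ in $\rho$, hence $\delta$ in $\mu$ and in $\mu'$, and $\delta\pm1$ in $\lambda$.

  Suppose that the two cores are equal.
  By (A), $\mu$ and $\mu'$ have the same multiset of contents modulo $q$, so $q$ divides $\delta$.
  Since $\delta\leq|\mu|<2q$, we have $\delta=q$.
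  Thus $z$ has hook-length $q$ in $\mu$ and in $\mu'$, while the $q$-hook of $\lambda$ belongs to a cell $y\neq z$.
  The hook of $y$ in $\rho$ misses $x$ or $x'$, so $y$ still has hook-length $q$ in $\mu$ or in $\mu'$.
  That partition has two $q$-hooks, contrary to Lemma~\ref{lemma:parity}.
\end{proof}

The next statement is the inductive step.
It replaces \cite[Lemma~2 and Propositions~1 and~2]{aps}; for the minus sign, compare also \cite[Section~3]{glm} and \cite[Proposition~4.3]{inot}.
\begin{prop}
  \label{prop:bijection}
  Let $\lambda$ be an odd partition of $n$, and fix a sign $\pm$.
  Suppose that $n$ and $n\pm1$ both lie in $[q,2q)$, where $q$ is a power of $2$.
  Then $\corem_q$ is a bijection from the odd partitions in $\lambda^\pm$ onto the odd partitions in $\core\lambda q^\pm$.
\end{prop}
\begin{proof}
  The hypothesis forces $q\geq2$, so $R_q=D^q$ commutes with $D$ and, by \eqref{eq:commute}, with $U$.
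  As $R_q\lambda=\core\lambda q$, we get
  \begin{equation}
    \label{eq:key}
    \sum_{\substack{\mu\in\lambda^\pm\\ \mu\text{ has a $q$-hook}}}\core\mu q
    \;=\sum_{\tau\in\core\lambda q^\pm}\tau.
  \end{equation}
  By Lemma~\ref{lemma:main} the terms on the left are distinct, so the two sides agree term by term.
  By Lemma~\ref{lemma:parity}, the odd partitions in $\lambda^\pm$ are precisely those $\mu$ which are matched with an odd $\tau$.
\end{proof}

\section{Tree structure}
\label{sec:tree-structure}
\begin{theorem}[\sc Unique Parent Theorem]
  \label{theorem:unique-parent}
  If $\lambda$ is a nonempty odd partition, then exactly one element of $\lambda^-$ is odd.
  Hence the odd partitions induce a tree in Young's graph, with root $\emptyset$.
\end{theorem}
\begin{proof}
  We use induction on $n=|\lambda|$.
  If $n$ is a power of $2$, then $\lambda$ is a hook partition, so the odd number $f_\lambda=\sum_{\mu\in\lambda^-}f_\mu$ is a sum of at most two terms.
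  Exactly one of them is odd.
  Otherwise $q<n<2q$ for a power $q$ of $2$, and Proposition~\ref{prop:bijection} lets us replace $\lambda$ by the smaller nonempty odd partition $\core\lambda q$.
\end{proof}

The \emph{children} of an odd partition $\lambda$ are the odd elements of $\lambda^+$.
\begin{theorem}
  \label{theorem:children}
  Suppose that $\lambda$ is odd, $|\lambda|=n$, and $2^v$ is the largest power of $2$ dividing $n+1$.
  The number of children of $\lambda$ is
  \begin{displaymath}
    \begin{cases}
      1 & \text{if $n$ is even,}\\
      2 & \text{if $n$ is odd and $\core\lambda{2^v}$ is a hook partition,}\\
      0 & \text{otherwise.}
    \end{cases}
  \end{displaymath}
  Thus the Macdonald tree is an incomplete binary tree.
\end{theorem}
\begin{proof}
  We use induction on $n$.
  The empty partition has the single child $(1)$.
  If $n+1=2^v>1$, then $\core\lambda{2^v}=\lambda$, and by Lemma~\ref{lemma:parity} the children of $\lambda$ are the hook partitions in $\lambda^+$.
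  There are two of these when $\lambda$ is a hook partition, and none when it is not.

  Otherwise $q<n+1<2q$ for a power $q$ of $2$, and $2^v<q$.
  Replace $\lambda$ by the odd partition $\core\lambda q$ of $n-q$.
  This preserves $v$ and the parity of $n$.
  It preserves the $2^v$-core by (B), and the number of children by Proposition~\ref{prop:bijection}.
\end{proof}

\section{Recursive description of the Macdonald tree}
\label{sec:recursive}
For an odd partition $\lambda$, let $T_v(\lambda)$ be the subtree formed by $\lambda$ and those of its descendants in the Macdonald tree which have fewer than $|\lambda|+2^v$ cells.
Put $T_v=T_v(\emptyset)$.
The following is \cite[Theorem~3]{aps}.
\begin{theorem}[\sc Self-similarity]
  \label{theorem:fractal}
  If $\lambda$ is odd and $2^v$ divides $|\lambda|$, then $\corem_{2^v}$ maps $T_v(\lambda)$ isomorphically onto $T_v$.
\end{theorem}
\begin{proof}
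  We use induction on $n=|\lambda|$, the case $n=0$ being trivial.
  Let $q$ be the power of $2$ with $q\leq n<2q$.
  Both $n$ and $q$ are multiples of $2^v$, so all the nodes of $T_v(\lambda)$ have sizes in $[q,2q)$.
  Applying Proposition~\ref{prop:bijection} one generation at a time shows that $\corem_q$ is an isomorphism from $T_v(\lambda)$ onto $T_v(\core\lambda q)$.
  It preserves $2^v$-cores by (B), so the inductive hypothesis finishes the proof.
\end{proof}

The growth rule of \cite[Section~4]{aps} follows from Theorems~\ref{theorem:children} and~\ref{theorem:fractal}.
To build $T_{k+1}$ from $T_k$ when $k\geq1$, give two children to every hook partition of $2^k-1$ in $T_k$, and make each child the root of a copy of $T_k$.

\section{Proof of Lemma~\ref{lemma:power}}
\label{sec:power}
Since $R_1=D$, it is enough to show that $R_r^2=R_{2r}$ for every $r\geq1$.
By (A), $R_r^2\lambda$ has one term for each pair of successive moves $b\to b-r$, $c\to c-r$ starting from $X_\lambda$.
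If $c\neq b\pm r$, the same two moves can be made in the opposite order with the same result, so these terms cancel in pairs.

If $c=b\pm r$, the net effect is a $2r$-move of $X_\lambda$.
Each $2r$-move $a\to a-2r$ arises in this way exactly once.
Indeed, its two halves are $a\to a-r$ and $a-r\to a-2r$.
They must be made in this order if $a-r\notin X_\lambda$, and in the opposite order if $a-r\in X_\lambda$.
Hence $R_r^2\lambda=R_{2r}\lambda$. \qed

\section{Concluding remarks}
\label{sec:concluding-remarks}
A small example shows the argument at work.
Take $q=4$ and $\lambda=(3,2)$, whose $4$-core is $(1)$.
The operator $R_4$ sends the elements $(4,2)$, $(3,3)$, $(3,2,1)$ of $\lambda^+$ to $(1,1)$, $(2)$, $0$ respectively.
So \eqref{eq:key} matches the two children of $(3,2)$ with the two children of $(1)$.

The hypothesis in Lemma~\ref{lemma:main} that $\lambda$ itself has a $q$-hook cannot be dropped.
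The partition $(4,1)$ has no $4$-hook, and its neighbours $(5,1)$ and $(4,2)$ both have $4$-core $(1,1)$.
Their contributions to $R_4U(4,1)$ cancel, as they must, since $UR_4(4,1)=0$.

The proof of Lemma~\ref{lemma:main} also shows what is special about the prime $2$.
For an odd prime $p$, a partition with fewer than $p^{k+1}$ cells may have several $p^k$-hooks, and finding a second one is no contradiction.
The resulting numbers of parents are determined in \cite{glm}.

\end{document}
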